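\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GO}{\Omega}
\newcommand{\cl}{\overline\Omega}
\newcommand{\CH}{\mathcal H}
\newcommand{\CN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\uE}{\underline E}
\newcommand{\uJ}{\underline J}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}
\title{Sharp inequalities for $Q^*$-convex quadratic functions with arbitrary boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Milton obtained sharp lower bounds on the integral over a region $\GO$ of a $Q^*$-convex quadratic function of a field $E=LU$, where $L$ has constant coefficients. He assumed that the boundary data are those of a solution field and that a supplementary algebraic condition holds. We remove both restrictions. For all boundary data we give a bound, in the form of a maximum principle, which needs no ellipticity, constant rank or sum of squares hypothesis. It is sharp for every operator on smooth convex regions of positive curvature, for homogeneous operators on all convex regions, and for every operator on all but countably many members of any expanding family of regions. An example shows that such exceptions do occur. For homogeneous operators on ellipsoids the sharp bound is given by an explicit series. In the example of Kang and Milton we show that, on any smooth body bounded by a topological sphere, every possible flux is one of their special fluxes.
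\end{abstract}

\noindent Keywords: Quasiconvexity, $Q^*$-convexity, Complementary variational principles

\section{Introduction}

The divergence theorem fixes the integral of a null-Lagrangian over a region $\GO$ once the boundary values of the potential are known. For a quasiconvex function only an inequality is left, $\int_\GO f(\nabla U)\,dx\ge|\GO|f(F)$, and it concerns only the affine data $U=Fx$. What is the best lower bound for other data? The question arises in the translation method, where such bounds turn boundary measurements into estimates on the volume of an inclusion \cite{KM}.

Milton \cite{Mi} addressed it for fields and functions of the form
\begin{equation}\label{E}
E=LU,\qquad L=\widehat L(D),\quad D=-i\nabla,\qquad f(E)=E\cdot SE .
\end{equation}
Here $\widehat L(k)$ is an $m\times\ell$ matrix of complex polynomials of degree at most $t$ in $k\in\R^d$, $d\ge2$, the matrix $S$ is Hermitian, and the dot product conjugates its first factor. He calls $f$ $Q^*$-convex if it satisfies Jensen's inequality on periodic fields of this type, and shows that this is equivalent to
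\begin{equation}\label{M}
M(k)\equiv\widehat L^\dagger(k)S\widehat L(k)\ge0\qquad\text{for all }k\in\R^d .
\end{equation}
A solution field is a field $\uE=L\underline U$ for which $\uJ=S\uE$ satisfies $L^\dagger\uJ=0$. His main result, in the wider form given in the addendum to \cite{Mi}, is that
\begin{equation}\label{milton}
\int_\GO f(E)\,dx\ge f_0\equiv\int_\GO\uJ\cdot\uE\,dx
\end{equation}
if $U$ has the boundary data of $\underline U$ and the supplementary condition $S\widehat L(0)=0$ holds. The right side reduces to a boundary integral.

This leaves out all data that are not known to come from a solution field. In the cases of most interest $M$ is degenerate, so elliptic theory does not supply such a field. Convex duality does not apply either, since $f$ need not be a convex function plus a null-Lagrangian. Harutyunyan and Milton \cite{HM} found special data for one such function. For general data in their example, Kang and Milton \cite{KM} obtained bounds from trial fields outside $\GO$, without proving them sharp. Degenerate Dirichlet problems are solved in \cite{KT}, but for positive semidefinite forms obeying a structural hypothesis.

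Throughout, $\GO$ is a bounded Lipschitz region and $G$ is any open set containing the convex hull of $\cl$. Thus for convex $\GO$ the set $G\setminus\GO$ may be an arbitrarily thin collar. A \emph{potential} is a distribution $U$ with compact support in $G$ such that $E=LU$ is square integrable. Every function in $H^t(\GO)$ extends to one. As in \cite{Mi}, two potentials have the same boundary data if their difference is supported in $\cl$. No bound depending only on these data can exceed
\begin{equation}
f_{\min}=\inf_{\phi\in C_c^\infty(\GO)}\int_\GO f(E+L\phi)\,dx .
\end{equation}
A \emph{trial potential} is a function $V\in C_c^\infty(G)$ for which $\uE=LV$ is a solution field near $\cl$. It need not match the data of $U$. Put
\begin{equation}\label{b}
b(V)=\Real\int_\GO\uJ\cdot(2E-\uE)\,dx-\int_{G\setminus\GO}f(E-\uE)\,dx .
\end{equation}
Since $L^\dagger\uJ=0$ near $\cl$, this depends only on the boundary data of $U$. When $L=\nabla$ the first term is $\Real\int_{\partial\GO}(\uJ n)\cdot(2U-V)\,dS$, where $n$ is the outward normal. The second term accounts for the mismatch, and $b(V)=f_0$ when there is none. We call $L$ \emph{homogeneous} if, for each $q$, the entries of the $q$th column of $\widehat L$ are homogeneous of one degree $t_q$.

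\medskip
\noindent\textbf{Theorem.} \emph{Let $L$ be any operator \eqref{E} and $f$ any $Q^*$-convex quadratic function.}
\begin{itemize}
\item[(a)] \emph{Inequality \eqref{milton} holds with no supplementary condition. For every region and all boundary data,}
\begin{equation}\label{main}
\int_\GO f(E)\,dx\ge f_*\equiv\sup_V b(V).
\end{equation}
\item[(b)] \emph{This bound is sharp, in that $f_*=f_{\min}$ for all boundary data, in each of the following cases:}
\begin{itemize}
\item[(i)] \emph{$\GO$ is convex, with $C^\infty$ boundary and positive principal curvatures;}
\item[(ii)] \emph{$L$ is homogeneous and $\cl\subset s\GO$ for all $s>1$, as holds for every convex region containing the origin;}
\item[(iii)] \emph{$\GO=\GO_s$ belongs to a family with $\overline{\GO_s}\subset\GO_{s'}$ for $s<s'$, and $s$ lies outside a countable set that does not depend on the data.}
\end{itemize}
\item[(c)] \emph{If $\GO$ is convex, it suffices in \eqref{main} to use trial potentials that near $\cl$ are finite sums of polynomials times complex plane waves. Moreover all boundary data are those of a distributional solution field whose energy, defined in \eqref{gen}, is $f_*$.}
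\item[(d)] \emph{There are a smooth region in $\R^4$, a homogeneous first order $L$, a positive definite $f$, and polynomial data for which $f_*<f_{\min}$.}
\end{itemize}

By (d), the hypotheses in (b) cannot simply be dropped. One case remains undecided. For an inhomogeneous operator and a convex region not covered by (i), part (iii) gives sharpness for all but countably many dilates of $\GO$. We have not excluded those sizes, except in the distributional sense of (c).

The idea is that $\int f(LU)$, taken over all of space, is the square of a Hilbert seminorm. Both $f_*$ and $f_{\min}$ are then given by orthogonal projections. They agree if a potential of finite energy supported in $\cl$ can be approximated by potentials supported inside $\GO$. Proving this for an arbitrary $L$ is the main difficulty. The bound \eqref{b} itself combines Trefftz's classical use of exact solutions with the exterior fields of \cite{KM}.

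Section 2 treats the example of Kang and Milton. Section 3 proves the theorem apart from (b)(i), section 4 evaluates the bound for ellipsoids, and section 5 proves (b)(i). Section 6 deals with the companion problem for fields satisfying $L^\dagger J=0$.

\section{The example of Kang and Milton with an arbitrary flux}

Let $J$ be a real $3\times3$ matrix field with divergence free rows, and let
\[
g(J)=\Tr(J^TTJ),\qquad TJ=J+J^T-(\Tr J)I .
\]
This function is non-negative on matrices of rank at most two \cite{KM,Mi}. By Plancherel's theorem, therefore, $\int_{\R^3}g(J)\,dx\ge0$ for square integrable divergence free fields. The special fields
\[
\uJ_{lk}=\partial_l\partial_k\alpha-\delta_{lk}\Delta\alpha+\epsilon_{lkm}\partial_m\beta
\]
are divergence free and satisfy $T\uJ=2\nabla\nabla\alpha$. When the flux $q=Jn$ equals $\uJ n$, Kang and Milton obtain the sharp inequality
\begin{equation}\label{km}
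\int_\GO g(J)\,dx\ge2\int_{\partial\GO}q\cdot\nabla\alpha\,dS .
\end{equation}
We show that \emph{if $\partial\GO$ is smooth and diffeomorphic to a sphere, then every smooth $q$ with $\int_{\partial\GO}q\,dS=0$ is the flux of a special field.} The zero net flux condition is of course necessary.

Put $\gamma=\partial\alpha/\partial n$ and $K=\nabla_Sn$, where the subscript $S$ marks surface operators and tangential parts. The equation $q=\uJ n$ reads
\[
q\cdot n=-\Delta_S\alpha-(\Tr K)\gamma,\qquad q_S=\nabla_S\gamma-K\nabla_S\alpha+n\times\nabla_S\beta .
\]
On a topological sphere every tangential field with zero surface divergence has the form $n\times\nabla_S\beta$. So it is enough to solve
\begin{equation}\label{sys}
\begin{aligned}
\nabla_S\cdot(K\nabla_S\alpha)-\Delta_S\gamma&=-\nabla_S\cdot q_S,\\
-\Delta_S\alpha-(\Tr K)\gamma&=q\cdot n .
\end{aligned}
\end{equation}
This system on $\partial\GO$ is self-adjoint. It is also elliptic, since its principal symbol has determinant $-|k|^4$. Hence it has a smooth solution provided $\int_{\partial\GO}q\cdot\nabla\alpha'\,dS=0$ for each null solution $(\alpha',\gamma')$, where $\alpha'$ is extended into $\GO$ with normal derivative $\gamma'$.

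Such a null solution gives a special field $J'$ with zero flux. Extended by zero, $J'$ is divergence free in $\R^3$, and integration by parts gives $\int g(J')\,dx=0$. By solving Neumann problems in $\GO$ and in its complement within a large ball, we find a square integrable divergence free field $J$ on $\R^3$ with flux $q$. Then for all real $s$,
\[
0\le\int_{\R^3}g(J+sJ')\,dx=\int_{\R^3}g(J)\,dx+4s\int_{\partial\GO}q\cdot\nabla\alpha'\,dS .
\]
The last integral must therefore vanish. This proves the claim, and \eqref{km} holds for every flux once the surface problem \eqref{sys} has been solved.

For the unit ball take real orthonormal spherical harmonics with $-\Delta_SY_j=\lambda_jY_j$. Write $q\cdot n=\sum r_jY_j$ and $q_S=\sum s_j\nabla_SY_j+n\times\nabla_S\beta$, with $s_j=0$ when $\lambda_j=0$. Zero net flux means that $r_j+2s_j=0$ when $\lambda_j=2$. For the other modes \eqref{sys} gives $\alpha_j=(r_j+2s_j)/(\lambda_j-2)$, and we may take $\gamma_j=\alpha_j+s_j$ for every mode. The sharp inequality becomes
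\[
\int_\GO g(J)\,dx\ge2\sum_jr_js_j+2\sum_{\lambda_j\ne2}\frac{(r_j+\lambda_js_j)(r_j+2s_j)}{\lambda_j-2}.
\]

\section{Lower bounds on the integrals over $\GO$, and when they are sharp}

For compactly supported distributions put
\[
Q(u,v)=(2\pi)^{-d}\int_{\R^d}\widehat u(k)\cdot M(k)\widehat v(k)\,dk,\qquad Q(u)=Q(u,u)\ge0,
\]
where $\widehat u(k)=\int e^{-ix\cdot k}u\,dx$. If $Lu$ is square integrable, then $Q(u)=\int f(Lu)\,dx$.

In the setting of \eqref{milton}, extend $U-\underline U$ by zero. Integration by parts removes the cross term, just as in \cite{Mi}, and leaves
\[
\int_\GO f(E)\,dx-f_0=Q(U-\underline U)\ge0 .
\]
The supplementary condition disappears because we work in the whole space and not in a periodic cell. Similarly, expanding $f(E-\uE)$ in $\GO$ gives
\begin{equation}\label{id}
\int_\GO f(E)\,dx-b(V)=Q(U-V)\ge0 .
\end{equation}
This proves (a).

To identify $f_*$ we use three parts of the theory of Ehrenpreis, Malgrange and Palamodov \cite[section 7.6]{Ho}. Let $P(k)$ be a polynomial matrix and $O$ a convex open set.
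\begin{itemize}
\item[(F1)] A function $F\in C^\infty(O)$ lies in $P(D)C^\infty(O)$ if and only if $r(D)F=0$ for every polynomial row $r$ with $rP=0$. In particular this range is closed.
\item[(F2)] The exponential polynomial solutions of $P(D)W=0$ span a dense subspace of the solutions in $C^\infty(O)$.
\item[(F3)] If a compactly supported distribution $\mu$ annihilates the exponential polynomial solutions of $P^\dagger(D)W=0$, then $\mu=P(D)w$ with $w$ supported in the convex hull of the support of $\mu$.
\end{itemize}

Let $\CH$ be the separable Hilbert space obtained by completing $C_c^\infty(\R^d)$, modulo null elements, in the seminorm $Q^{1/2}$. Let $\rho_\epsilon\ge0$ be a standard even mollifier. A compactly supported distribution $u$ with $Q(u)<\infty$ belongs to $\CH$, as the limit of $u*\rho_\epsilon$. For open $O$ let $\CH(O)$ be the closure of $C_c^\infty(O)$, and let $\CH(\cl)$ be the intersection of the spaces $\CH(O)$ with $O\supset\cl$. Let $\mathcal Y$ be the space of trial potentials. We claim that
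\begin{equation}\label{dec}
\CH(G)=\CH(\cl)\oplus\overline{\mathcal Y},
\end{equation}
and that each element of $\CH(\cl)$ is a distribution supported in the convex hull of $\cl$.

The two summands are orthogonal because $M(D)V=0$ near $\cl$ for $V\in\mathcal Y$. Suppose that $v\in\CH(G)$ is orthogonal to $\mathcal Y$. Define a distribution $\mu$ on $G$ by $\int\phi\cdot\mu=Q(\phi,v)$. It is supported in $\cl$, since $C_c^\infty(G\setminus\cl)\subset\mathcal Y$, and it annihilates every smooth solution of $M(D)W=0$ defined near $\cl$. By (F3), $\mu=M(D)w$ with $w$ supported in the convex hull of $\cl$. Taking $\phi=w*\rho_\epsilon*\rho_\epsilon$ gives
\[
Q(w*\rho_\epsilon)=Q(\phi,v)\le Q(w*\rho_\epsilon)^{1/2}Q(v)^{1/2}.
\]
So $Q(w)<\infty$. Hence $w\in\CH(G)$, and $w=v$ because both have the same inner products with $C_c^\infty(G)$.

It remains to show that $w\in\CH(O)$ for each open $O\supset\cl$. Let $h=\lim\phi_j$, with $\phi_j\in C_c^\infty(\R^d)$, be orthogonal to $\CH(O)$. The components of $M(D)\phi_j*\rho_\epsilon$ are inner products of $\phi_j$ with translates of $\rho_\epsilon$. These functions therefore converge in $C^\infty(\R^d)$, and for small $\epsilon$ the limit vanishes near $\cl$. By (F1) the limit is $M(D)W$ for some smooth $W$. Thus
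\[
Q(h,w*\rho_\epsilon)=\int M(D)W\cdot w=\int W\cdot\mu=0 .
\]
Letting $\epsilon\to0$ gives $Q(h,w)=0$, which proves the claim.

Let $\Pi$ and $\overline\Pi$ be the orthogonal projections onto $\CH(\GO)$ and $\CH(\cl)$. For $\phi\in C_c^\infty(\GO)$ we have $\int_\GO[f(E+L\phi)-f(E)]\,dx=Q(U+\phi)-Q(U)$. Together with \eqref{id} and \eqref{dec} this gives
\begin{equation}\label{proj}
f_{\min}=\int_\GO f(E)\,dx-Q(\Pi U),\qquad f_*=\int_\GO f(E)\,dx-Q(\overline\Pi U).
\end{equation}
So the bound is sharp for all data whenever
\begin{equation}\label{stab}
\CH(\GO)=\CH(\cl).
\end{equation}
For the Laplacian this is the classical notion of stability of the Dirichlet problem, due to Keldysh.

In case (iii) the spaces $\CH(\overline{\GO_s})\ominus\CH(\GO_s)$ are mutually orthogonal, so only countably many of them are non-zero. In case (ii) the dilations $u_q(x)\mapsto s^{-t_q}u_q(sx)$ multiply $Q$ by $s^{-d}$ and form a strongly continuous group on $\CH$. For $s>1$ they map $\CH(\cl)\subset\CH(s\GO)$ into $\CH(\GO)$. Letting $s\to1$ gives \eqref{stab}.

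Now suppose $\GO$ is convex. A trial potential $V$ solves $M(D)V=0$ in a convex neighborhood $O\subset G$ of $\cl$. By (F2) it is the limit there of finite sums $W_j$ of exponential polynomial solutions. Take $\chi\in C_c^\infty(O)$ equal to $1$ near $\cl$. Then $V+\chi(W_j-V)$ is a trial potential, and it converges to $V$. Next, $\overline\Pi U$ is a distribution supported in $\cl$. So $\underline U=U-\overline\Pi U$ has the data of $U$, and it solves $M(D)\underline U=0$ in $\GO$. Define its energy in $\cl$ to be its total energy less the part outside. By \eqref{proj} this is
\begin{equation}\label{gen}
Q(\underline U)-\int_{G\setminus\GO}f(E)\,dx=f_* .
\end{equation}
This proves (c).

For (d) we use the worm domain of Diederich and Forn\ae ss \cite{DF}, together with their obstruction to holomorphic approximation. In $\C^2=\R^4$ let
\[
\GO=\{(z,w):w\ne0,\ |z-e^{i\log|w|^2}|^2<1-\varphi(\log|w|^2)\},
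\]
where $\varphi\ge0$ is smooth, convex, and zero exactly on $[0,2\pi]$. Take $LU=\partial U_1/\partial z+\partial U_2/\partial w$ and $f(E)=|E|^2$. Solution fields are then holomorphic functions. Hence $f_{\min}=\|PE\|^2$ and $f_*\le\|P_0E\|^2$. Here $P$ is the projection of $L^2(\GO)$ onto its holomorphic functions, and $P_0$ is the projection onto the closure of the functions holomorphic near $\cl$.

For holomorphic $h$ let $h_r(z)$ be the mean of $h(z,w)$ over $|w|=r$, which is locally independent of $r$. The set $\cl$ contains the annulus $z=0$, $1\le|w|\le e^\pi$. So if $h$ is holomorphic near $\cl$, then $h_1=h_{e^\pi}$ near $z=0$, and by continuation also at $z=1$. The equality at $z=1$ passes to $L^2$ limits. It fails for the square integrable branch of $\log z$ with $|\arg z-\log|w|^2|<\pi/2$. Thus $P\ne P_0$, and $\|P_0E\|<\|PE\|$ for some polynomial $E$ in the real coordinates. Since $E=LU$ for some polynomial $U$, this proves (d).

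\section{Explicit bounds for ellipsoids}

For homogeneous $L$ the sharp bound on an ellipsoid can be computed term by term. After an affine change of variables, $\GO$ is the unit ball. Let $\mathcal V_j$ be the Zernike polynomials of degree $j$, that is, the polynomials of degree at most $j$ that are orthogonal in $L^2(\GO)$ to all those of degree less than $j$. Let $\mathcal P_j$ be the restrictions to the unit sphere of the homogeneous polynomials of degree $j$, with $\mathcal P_j=\{0\}$ for $j<0$. Expand $E=\sum_jE_j$ in $\GO$, where the components of $E_j$ lie in $\mathcal V_j$. We show that
\begin{equation}\label{ball}
f_*=f_{\min}=\sum_{j\ge0}\frac1{2j+d}\ \min_{W_q\in\mathcal P_{j-t_q}}\int_{|\theta|=1}f\bigl(E_j(\theta)+\widehat L(\theta)W(\theta)\bigr)\,dS .
\end{equation}

If $p,p'\in\mathcal V_j$, then $x\cdot\nabla p-jp$ has degree less than $j$, and likewise for $p'$. The divergence theorem applied to $x\,\overline pp'$ therefore gives
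\begin{equation}\label{zern}
\int_{|\theta|=1}\overline pp'\,dS=(2j+d)\int_\GO\overline pp'\,dx .
\end{equation}
Consequently $\int_\GO f(E)\,dx=\sum_j(2j+d)^{-1}\int_{|\theta|=1}f(E_j)\,dS$.

Fix a column, of degree $\tau=t_q$. Consider $\phi=(1-|x|^2)^\tau w$, where $w$ is an orthogonal polynomial of degree $j-\tau$ for the weight $(1-|x|^2)^\tau$. Each derivative $\partial^\beta\phi$ of order $\tau$ has degree at most $j$, and integration by parts shows that it lies in $\mathcal V_j$. On the sphere it equals $(-2)^\tau\tau!\,\theta^\beta w(\theta)$.

Since $w$ has the parity of $j-\tau$, its restriction to the sphere lies in $\mathcal P_{j-\tau}$. If the restriction vanishes, then all these derivatives vanish by \eqref{zern}, and so $w=0$. Comparing dimensions, the restrictions fill $\mathcal P_{j-\tau}$. Thus such perturbations change only $E_j$, and on the sphere they change it by an arbitrary $\widehat L(\theta)W(\theta)$ of the kind in \eqref{ball}.

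These perturbations span $(1-|x|^2)^\tau$ times all polynomials, which is a dense subspace of $H_0^\tau(\GO)$. So the infimum defining $f_{\min}$ decouples. It is finite by (a). Hence the series converges, and each of its finite dimensional quadratic problems attains its minimum. With (b)(ii) this proves \eqref{ball}.

For polynomial data only finitely many terms are non-zero. Thus \emph{on an ellipsoid all polynomial data are those of a polynomial solution field, however degenerate $f$ may be.} For the Laplacian this is classical \cite{KL}.

When $L=\nabla$, expand the data as $U=\sum h_j$ on the sphere, where $h_j$ is a vector of solid harmonics of degree $j$. The entries of $\nabla h_j$ lie in $\mathcal V_{j-1}$. So every quasiconvex quadratic function satisfies the sharp inequality
\begin{equation}\label{grad}
\int_\GO f(\nabla U)\,dx\ge\sum_{j\ge1}\frac1{2j+d-2}\ \min_{W\in\mathcal P_{j-2}^\ell}\int_{|\theta|=1}f(\nabla h_j+W\otimes\theta)\,dS .
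\end{equation}
The first term is the usual quasiconvexity bound. As an illustration take the extremal function of \cite{HM}, which is not polyconvex:
\[
f=E_{11}^2+E_{22}^2+E_{33}^2-2(E_{11}E_{22}+E_{22}E_{33}+E_{33}E_{11})+E_{12}^2+E_{23}^2+E_{31}^2 .
\]
For the data $U=(x_1x_2,0,0)$ the minimum occurs at $W=(0,\frac12,0)$, and the sharp bound is $2\pi/5$.

\section{Sharpness for every operator in regions of positive curvature}

This section, which is more technical than the others, proves (b)(i). By section 3, an element of $\CH(\cl)\ominus\CH(\GO)$ is a distribution $u$ supported in $\cl$ with $Q(u)<\infty$ and $M(D)u=0$ in $\GO$. For small $\delta>0$ we construct compactly supported distributions $u_\delta$ such that
\begin{equation}\label{goal}
u_\delta=u\ \text{ near }\partial\GO,\qquad Q(u_\delta)\to0\ \text{ as }\delta\to0 .
\end{equation}
This suffices. Indeed $M(D)u$ is supported on $\partial\GO$, so mollification gives $Q(u-u_\delta,u)=0$. Then $Q(u)\le Q(u_\delta)\to0$, which proves \eqref{stab}.

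One cannot just multiply $u$ by a cutoff function. For a scalar operator the resulting commutators are controlled by H\"ormander's inequalities, but these fail for matrices \cite{CR}. We cut off a different representation of $u$, chosen frequency by frequency. The construction uses the Koszul complex and \v Cech--de Rham patching, in the spirit of the explicit fundamental principle of Berndtsson and Passare \cite{BP}. The point is to lose no derivatives.

\subsection*{A factorization}

Diagonalize the Hermitian form $M$ over the rational functions. The diagonal entries are non-negative, so by Artin's theorem \cite{Ar} they are sums of squares of real rational functions. Clearing denominators gives $q_0^2M=N_0^\dagger N_0$, with $N_0$ a polynomial matrix and $q_0\ne0$ a real polynomial. Choose an integer $s\ge0$ such that $(1+|k|^2)^{-s}\widehat u\in L^2$. Let $q=(1+|k|^2)^sq_0$, and let $N$ be the matrix formed by placing $(1+|k|^2)^sN_0$ above $q_0I$. Then $N\widehat u/q\in L^2$, so
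\begin{equation}\label{fac}
q^2M\le N^\dagger N\ \text{ on }\R^d,\qquad N(D)u=q(D)h\ \text{ with }h\in L^2(\R^d).
\end{equation}
Let $\CN$ be the module of all $N(z)p(z)$ with $p\in\C[z]^\ell$. Because of the block $q_0I$, the product $Np$ determines $p$, and $\deg p\le\deg Np$.

\subsection*{Division with uniform bounds}

Let $\CN_s$ consist of the elements of $\CN$ of degree at most $s$, and fix an integer $R$. For $0\le j\le d$ let $\CC_j$ be the space of $(d-j)$-forms in $dx_1,\dots,dx_d$ with coefficients in $\CN_{R-j}$. Let $\CC_{-1}$ consist of the constant vectors times $dx=dx_1\wedge\dots\wedge dx_d$. For $\zeta\in\C^d$ define $\kappa:\CC_j\to\CC_{j-1}$ by
\[
\kappa c=i\sum_\nu(\zeta_\nu-z_\nu)\,dx_\nu\wedge c\quad(j\ge1),\qquad\kappa(P(z)\,dx)=P(\zeta)\,dx\quad(j=0).
\]
Then $\kappa^2=0$. We give these spaces the Euclidean norm of the coefficients. A holomorphic function $c(\zeta)$ with values in $\CC_j$, $j\ge0$, is called \emph{closed} if $\kappa c=0$. One with values in $\CC_{-1}$ is called closed if it is $dx$ times a combination, with holomorphic coefficients, of elements of $\CN$ evaluated at $\zeta$.

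\medskip
\noindent\textbf{Lemma.} \emph{One can choose $R$ so that for each $r>0$ there are $r'\in(0,r)$ and $C$ with the following property. Replace $\CN$ by its image under any invertible complex affine substitution of $z$. Then for $0\le j\le d$, every bounded closed function $c$ on $|\zeta|<r$ with values in $\CC_{j-1}$ equals $\kappa c'$ on $|\zeta|<r'$, where $c'$ is holomorphic and $\sup|c'|\le C\sup|c|$.}

\medskip
To prove this, note that the substitutions do not change $\dim\CN_s$. So the resulting sequences $(\CN_s)_{s\ge0}$ have compact closure $X$ in a product of Grassmannians. Each $(W_s)\in X$ satisfies $W_s\subset W_{s+1}$ and $z_\nu W_s\subset W_{s+1}$. By homogenization it defines a graded submodule $W$ of a fixed free module over $\C[z_0,z_1,\dots,z_d]$, and all these submodules have the same Hilbert function.

Among the graded submodules with a given Hilbert function there is one whose graded Betti numbers are all maximal \cite{Pa}. Hence there is an $R$ such that, for all $W\in X$, the Koszul homology of $(z_0,\dots,z_d)$ on $W$ vanishes in degrees $s\ge R$. We also take $R\ge d$, and large enough that $\CN_R$ generates $\CN$.

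Fix $W\in X$. Consider the Koszul homology of the $d$ elements $z_\nu-\zeta_\nu z_0$ acting on $W\otimes\C[\zeta]$. Adjoining $z_0$ gives a complex isomorphic to that of $(z_0,\dots,z_d)$. By the long exact sequence, multiplication by $z_0$ is then an isomorphism on this homology from degree $s-1$ to degree $s$ whenever $s\ge R$. So the homology in degree $R$ equals the direct limit, which is the Koszul homology of $z-\zeta$ on $(\bigcup_sW_s)\otimes\C[\zeta]$. The $z_\nu-\zeta_\nu$ form a regular sequence on that module, and the quotient by them is $\bigcup_sW_s$, obtained by setting $z=\zeta$. Therefore the complex built from $W$,
\begin{equation}\label{res}
0\to\CC_d[\zeta]\xrightarrow{\ \kappa\ }\cdots\xrightarrow{\ \kappa\ }\CC_0[\zeta]\xrightarrow{\ \kappa\ }\CC_{-1}[\zeta],
\end{equation}
is exact. By flatness it remains exact for germs of holomorphic functions of $\zeta$.

We now use the theorem on privileged neighborhoods \cite[section 7]{Do}. It says that, for a finite free resolution of a coherent analytic sheaf, each point has arbitrarily small compact neighborhoods $\Delta$, products of convex sets, with this property: the resolution remains exact, and its last map has closed range, on the Banach spaces of functions continuous on $\Delta$ and holomorphic inside. Take such a neighborhood of $0$ within $|\zeta|<r$. By the open mapping theorem, each $c$ in one of these spaces can be written
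\[
c=\kappa c_1+c_2,\qquad\|c_1\|\le C\|c\|,\quad\|c_2\|\le C\|\kappa c\| ,
\]
for $c$ with values in $\CC_j$, $j\ge0$.

For $W'$ near $W$, identify $W'_s$ with $W_s$, $s\le R$, by orthogonal projection. The differential $\kappa'$ of $W'$ is then close to $\kappa$ in norm, and so
\[
\|c-\kappa'c_1\|\le C\|\kappa'c\|+\tfrac12\|c\| .
\]
Subtracting $\kappa'c_1$ does not change $\kappa'c$, so this estimate can be iterated. If $\kappa'c=0$, the iteration gives a preimage of $c$ of norm at most $2C\|c\|$. In general it shows that $\kappa'c$ has a preimage of norm at most $3C\|\kappa'c\|$. The latter statement covers the case $j=0$ of the lemma, since $\CN_R$ generates $\CN$. A finite subcover of $X$ completes the proof.

\subsection*{Local representations of $u$}

From now on constants are independent of $\delta$. For $a\in\partial\GO$ let $A_a$ act as $\delta$ on the normal $n(a)$ and as $\sqrt\delta$ on the tangent plane. The \emph{coordinates at $a$} are $y=A_a^{-1}(x-a)$, with dual variable $A_a\zeta$. If $|a-a'|\le C\sqrt\delta$, then $\|A_a-A_{a'}\|$ and $|n(a)\cdot(a'-a)|$ are $O(\delta)$. The coordinates at $a$ and at $a'$ then differ by an affine map that is bounded, as is its inverse.

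Let $\Sigma=\{\zeta\in\C^d:|\Imag\zeta|=1/\delta\}$. To $\zeta_i\in\Sigma$ attach the point $a_i$ with $n(a_i)=\delta\Imag\zeta_i$, and the balls
\[
B_i(r)=\{\zeta:|A_{a_i}(\zeta-\zeta_i)|<r\},\qquad r\le\tfrac12 .
\]
On such a ball the direction of $\Imag\zeta$ is within $\sqrt\delta$ of $n(a_i)$. So if two balls meet, positive curvature gives $|a_i-a_{i'}|\le C\sqrt\delta$, and their shapes are comparable.

A function on $B_i(r)$ with values in $\CC_j$ will be measured in the coordinates at $a_i$. That is, we multiply it by $e^{ia_i\cdot\zeta}$, expand it in powers of $A_{a_i}(z-\zeta_i)$ and in the differentials $dy$, and take the supremum of the coefficients. The map $\kappa$ has the same form in these coordinates, so the lemma applies on each ball with the same constants. The measurements belonging to two balls that meet are equivalent on their intersection.

For a small fixed $\rho$, cover $\Sigma$ by balls $B_i(\rho)$ with bounded overlap. Take a subordinate partition of unity $\theta_i$ on $\Sigma$ whose derivatives in $A_{a_i}\zeta$ are uniformly bounded. For $0\le j\le d-1$, whenever $B_{i_0}(\rho),\dots,B_{i_j}(\rho)$ have a common point, use the lemma to solve
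\begin{equation}\label{cech}
\kappa c_{i_0}=N\widehat u\,dx\quad(j=0),\qquad\kappa c_{i_0\dots i_j}=\sum_{\nu=0}^j(-1)^\nu c_{i_0\dots\widehat{i_\nu}\dots i_j}\quad(j\ge1).
\end{equation}
Each right side is closed, by the preceding equation when $j\ge1$.

The solution $c_{i_0\dots i_j}$ is holomorphic on $B_{i_0}(r_j)$, with values in $\CC_j$. Here $r_{-1}=\frac12$, and $r_j$ is the radius given by the lemma for $r=r_{j-1}/C_0$. The constant $C_0\ge2$ is chosen so that $B_i(r/C_0)\subset B_{i'}(r)$ whenever $B_i(r/C_0)$ meets $B_{i'}(r/C_0)$. We take $\rho=r_{d-1}/C_0$. Then $c_{i_0\dots i_j}$ is bounded by a constant times the size of $N\widehat u\,dx$ on the balls $B_{i_\nu}(\frac12)$. By Cauchy's estimates, so is each of its derivatives on $B_{i_0}(\rho)$.

With $d\zeta=d\zeta_1\wedge\dots\wedge d\zeta_d$ the holomorphic volume form, define $\CC_j$-valued forms on $\Sigma$ by
\[
\omega_j=\sum c_{i_0\dots i_j}\,\theta_{i_0}\,d\theta_{i_1}\wedge\dots\wedge d\theta_{i_j}\wedge d\zeta .
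\]
The coefficients are holomorphic, $\sum\theta_i=1$ and $\sum d\theta_i=0$. So \eqref{cech} gives $d\omega_j=\kappa\omega_{j+1}$ for $j<d-1$. Also $d\omega_{d-1}=0$, because $\Sigma$ has dimension $2d-1$.

\subsection*{The cutoff}

Fix a scalar test function $\phi(x)$. For $c=Np\,dx_I\in\CC_j$ put
\[
\mathcal Tc=e^{ix\cdot\zeta}\,[p(-D)\phi](x)\,dx_I ,
\]
and extend $\mathcal T$ linearly. Differentiation shows that $d_x\mathcal Tc=\mathcal T\kappa c$ for $j\ge1$, while $d_x\mathcal Tc=0$ for $j=0$. Write the $\zeta$ differentials first, and let $\epsilon_0=1$, $\epsilon_{j+1}=(-1)^{d+j}\epsilon_j$. Then
\[
\Theta=\sum_{j=0}^{d-1}\epsilon_j\mathcal T\omega_j
\]
is a closed $2d$-form on $\Sigma\times\R^d$.

For $x$ near $\partial\GO$ let $\eta(x)$ be $1/\delta$ times the normal at the nearest boundary point. Let $\chi$ be a fixed smooth function of the signed distance to $\partial\GO$ divided by $\delta$, equal to $1$ within distance $\delta$ and to $0$ beyond distance $2\delta$. Define $u_\delta$ by
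\begin{equation}\label{ud}
\int u_\delta\,\phi=(2\pi)^{-d}\int_{\zeta=\xi+i\eta(x)}\chi\,\Theta ,
\end{equation}
where the surface is oriented by $d\xi\,dx$, and we integrate first in $x$ and then in $\xi\in\R^d$. The integrand is $e^{ix\cdot\xi}$ times an amplitude with compact support in $x$. For fixed $\delta$, all $x$ derivatives of the amplitude are bounded by one power of $1+|\xi|$. So the $x$ integral decreases rapidly in $\xi$, and $u_\delta$ is a compactly supported distribution.

Suppose $\phi$ is supported within distance $\delta$ of a point $a\in\partial\GO$, so that $\chi=1$ on its support. Deform $\eta(x)$ to the constant $\eta(a)$ through $\eta(a+s(x-a))$, $0\le s\le1$. By Stokes' theorem the integral \eqref{ud} is unchanged. To justify this, insert a cutoff at $|\xi|\sim\lambda$. The extra term tends to zero as $\lambda\to\infty$, by the same rapid decrease.

When $\eta$ is constant, $\zeta$ ranges over a $d$-dimensional plane and only $\omega_0$ contributes. Write $c_i=Np_i\,dx$. The first equation in \eqref{cech} says that $p_i$, evaluated at $z=\zeta$, equals $\widehat u(\zeta)$. Hence \eqref{ud} equals
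\[
(2\pi)^{-d}\int_{\R^d+i\eta(a)}\widehat u(\zeta)\widehat\phi(-\zeta)\,d\zeta=\int u\,\phi .
\]
So $u_\delta=u$ near $\partial\GO$.

\subsection*{The energy of the cutoff}

Choose a maximal $\sqrt\delta$-separated set of points $a\in\partial\GO$. Use a partition of unity at scale $\sqrt\delta$ to write $\chi=\sum\chi_a$. In the coordinates at $a$, the function $\chi_a$ is supported in $|y|\le C$, and there $\chi_a$ and $A_a\eta$ are bounded with all their derivatives. Replacing $\chi$ by $\chi_a$ in \eqref{ud} gives $u_\delta=\sum u_a$. We will show that
\begin{equation}\label{local}
Q(u_a)\le C\int|h(x)|^2e^{-c|x-a|/\sqrt\delta}\,dx .
\end{equation}

The construction is linear and commutes with affine changes of variable. We may therefore work in the coordinates at $a$, with $n(a)$ as the last axis, and keep the same letters for the transformed $u,h,M,N,q$. Both sides of \eqref{local} acquire the same Jacobian factor, and only the degrees of $M,N,q$ will enter the constants below.

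For a given $\xi$, the balls $B_i(\frac12)$ that enter $u_a$ have $|a_i-a|\le C\sqrt\delta$. For small $\delta$ they lie in $\xi+Z$, where $Z$ is a fixed compact subset of $\{\Imag\zeta_d\ge\frac14\}$. Put
\[
\Phi(\xi)=\sup_{\zeta\in\xi+Z}|N(\zeta)\widehat u(\zeta)|,\qquad\widetilde q(\xi)=\sum_\beta|\partial^\beta q(\xi)| .
\]
Choose a basis $Np_{\nu,\xi}$ of $\CN_R$ that is orthonormal when expanded in powers of $z-\xi$. Expanding the $c_{i_0\dots i_j}$ in this basis turns \eqref{ud} into
\begin{equation}\label{pack}
u_a=\sum_\nu\int p_{\nu,\xi}(D)\bigl[e^{iy\cdot\xi}\sigma_\nu(y,\xi)\bigr]\,d\xi ,
\end{equation}
where $\sigma_\nu$ is supported in $|y|\le C$ and $|\partial_y^\beta\sigma_\nu|\le C_\beta\Phi(\xi)$.

The polynomial $e(k)=p_{\nu,\xi}(k)\cdot M(k)p_{\nu,\xi}(k)$ has bounded degree. By \eqref{fac}, $0\le q^2e\le C$ for real $k$ with $|k-\xi|\le1$. For polynomials of bounded degree, the norm of a product is comparable to the product of the norms, by compactness. It follows that
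\[
e(k)\le C\,\widetilde q(\xi)^{-2}(1+|k-\xi|)^{C}\qquad\text{for all }k\in\R^d .
\]
Taking the Fourier transform of \eqref{pack} and using the smoothness of $\sigma_\nu$, we get
\[
|M(k)^{1/2}\widehat u_a(k)|\le C\int(1+|k-\xi|)^{-d-1}\frac{\Phi(\xi)}{\widetilde q(\xi)}\,d\xi .
\]
Young's inequality then gives
\begin{equation}\label{syn}
Q(u_a)\le C\int\frac{\Phi(\xi)^2}{\widetilde q(\xi)^2}\,d\xi .
\end{equation}

To estimate $\Phi$ we use convexity. Write $y=(y',y_d)$. By convexity and positive curvature, $\cl$ lies in $\{y_d\le-c|y'|^2\}$, uniformly in $a$ and $\delta$. Let $\psi$ be a fixed smooth function of $y_d+c|y'|^2$, equal to $1$ where this is at most $1$ and to $0$ where it is at least $2$. Let $Z'$ be a compact neighborhood of $Z$ in $\{\Imag\zeta_d>0\}$. For $\zeta\in Z'$, each derivative of $\psi_\zeta=\psi e^{-iy\cdot\zeta}$ is $O(e^{-c'|y|})$. Since $\psi=1$ near the support of $u$, equation \eqref{fac} and Leibniz's rule give
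\[
(N\widehat u)(\xi+\zeta)=\sum_\beta\frac{\partial^\beta q(\xi)}{\beta!}\int e^{-iy\cdot\xi}\,h\,(-D)^\beta\psi_\zeta\,dy .
\]
By Plancherel's theorem,
\[
\int\frac{|(N\widehat u)(\xi+\zeta)|^2}{\widetilde q(\xi)^2}\,d\xi\le C\int|h|^2e^{-2c'|y|}\,dy\qquad(\zeta\in Z').
\]
By the mean value inequality, $\Phi(\xi)^2$ is at most a constant times the integral of $|(N\widehat u)(\xi+\zeta)|^2$ over $\zeta\in Z'$. Combining this with \eqref{syn} and $|y|\ge|x-a|/\sqrt\delta$ proves \eqref{local}.

Finally, $Q(u_a,u_{a'})=0$ when the supports are disjoint, and each support meets only a bounded number of the others. Hence
\[
Q(u_\delta)\le C\int|h(x)|^2\sum_ae^{-c|x-a|/\sqrt\delta}\,dx .
\]
The sum is bounded uniformly in $x$ and $\delta$, and it tends to zero at each $x\notin\partial\GO$. Dominated convergence gives \eqref{goal}, and the theorem is proved.

\section{Fields satisfying a differential constraint}

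Milton also bounds the integral of $g(J)=J\cdot TJ$ over fields with $L^\dagger J=0$. Here $Q^*$-convexity means that $g\ge0$ on the null space of $\widehat L^\dagger(k)$ for $k\ne0$, and solution fields are those with $L^\dagger\uJ=0$ and $T\uJ=L\underline U$. His supplementary condition on the range of $T$ is again unnecessary. If $J$ has the boundary data of $\uJ$, then $J-\uJ$, extended by zero, satisfies the constraint in $\R^d$. Integration by parts and Plancherel's theorem give, for every region,
\[
\int_\GO g(J)\,dx-\int_\GO g(\uJ)\,dx=\int_{\R^d}g(J-\uJ)\,dx\ge0 .
\]

For general data let $\GO$ and $G$ be convex. Suppose $J$ extends to a square integrable field with compact support in $G$ that satisfies the constraint. For divergence free fields this only requires zero net flux. Let the columns of $\widehat L'(k)$ generate the module of polynomial vectors annihilated by $\widehat L^\dagger(k)$. They can be taken homogeneous if $L$ is homogeneous.

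By (F1), the smooth solutions of $L'^\dagger F=0$ on a convex open set are exactly the fields $F=LW$. By (F3), every compactly supported field satisfying the constraint is therefore $L'U$, with $U$ supported in the convex hull of the support of that field. This applies both to $J$ and to the difference of two fields with the same data.

So the problem is that of \eqref{E}, with $L'$ and $T$ in place of $L$ and $S$. Condition \eqref{M} holds, and the solution fields are the ones just described. Parts (a), (b) and (c) of the theorem thus hold for $g$ on convex regions. For homogeneous $L$ so does formula \eqref{ball}, in which $\widehat L(\theta)W(\theta)$ is replaced by an arbitrary homogeneous polynomial vector of degree $j$ annihilated by $\widehat L^\dagger(\theta)$.

\end{document}
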